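\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{myclaim}{Claim}
\newenvironment{proofclaim}{\noindent{\em Proof.}}{\hfill$\diamond$\par\medskip}

\begin{document}

\title{A shorter story of diameter, radius and Helly property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Helly graphs are the graphs in which balls that meet pairwise always share a vertex. Ducoffe and Dragan proved that the radius, the diameter and a diametral pair of a Helly graph with $n$ vertices and $m$ edges can be found with high probability in $\tilde{\cal O}(m\sqrt{n})$ time.
\begin{itemize}
\item First, we give a short proof of this theorem, directly from the definition. One breadth-first search and one clique test decide whether a ball of radius $r$ contains two vertices at distance $2r$. This yields the exact diameter of a smallest ball around a random sample, and few vertices lie outside that ball.
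\item Then, we show that repeating the same step with Clarkson's reweighting rule lowers the running time to ${\cal O}(m\log^2 n)$. To our knowledge, a quasi linear bound was previously known for the radius but not for the diameter.
\end{itemize}
Both algorithms always return a correct answer. Only their running times are random.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We follow the graph terminology of~\cite{BoM08}. The {\em diameter} and the {\em radius} of an unweighted graph can be obtained in ${\cal O}(nm)$ time, by a breadth-first search (BFS) from each vertex. Standard complexity hypotheses rule out truly subquadratic algorithms for either parameter, even on sparse graphs~\cite{AVW16,RoV13}. One therefore looks for geometric conditions that make these problems easier. This note is about the {\em Helly property}: any collection of balls that intersect two by two has a vertex in common. The graphs with this property, called {\em Helly graphs}, are a central class of Metric Graph Theory (see the survey~\cite{BaC08}).

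Ducoffe and Dragan~\cite[Theorems 1 and 4]{DuD19} showed that the radius and a diametral pair of a Helly graph can be computed with high probability (w.h.p.) in $\tilde{\cal O}(m\sqrt{n})$ time. A Helly graph of radius $r$ has diameter $2r-1$ or $2r$, and the difficulty is to tell these two values apart. For this they use two different algorithms. When the diameter is small, they maintain a partition of the vertices, and a family of disjoint intersections of balls, while the radii grow one unit at a time. When it is large, they estimate eccentricities from a sample, and the analysis rests on Dragan's theorem that the eccentricity function is unimodal~\cite{Dra89}.

Later, Ducoffe~\cite{Duc23} found a central vertex in the same time by local search. Dragan, Ducoffe and Guarnera~\cite{DDG21} computed all eccentricities deterministically in ${\cal O}(m\sqrt{n})$ time. Their proof keeps both the small-diameter algorithm and unimodality, and it adds this local search and a bound on the hyperbolicity of Helly graphs. For the radius alone, Dragan, Ducoffe, Habib and Viennot~\cite{DDHV25} reached ${\cal O}(m\log^3 n)$ time.

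\subsection*{Our Contributions}

We reprove the theorem of Ducoffe and Dragan with a single algorithm for all values of the diameter (Theorem~\ref{thm:main}). The proof needs no partition into intersections of balls, no unimodality, no local search and no hyperbolicity, and it never looks for a central vertex. It applies the definition of Helly graphs three times and relies on no outside result.

The new ingredient is Lemma~\ref{lem:criterion}. Seen from a fixed vertex $c$, every other vertex has a preferred first step, and $c$ lies on a shortest path between two vertices exactly when their first steps are distinct and non-adjacent. So, one BFS settles the question ``$2r-1$ or $2r$?'' for all the pairs of a ball at once.

The other ingredients are known, and we include their short proofs. The first steps above are a special case of the {\em pseudo-gates} of~\cite{DuD19,Duc23}, and they are close to the imprints used in~\cite{CCGHO20} to build normal clique-paths. Propagating gates along a BFS goes back to Chepoi and Dragan~\cite{ChD94}. The plan of covering a random sample by a ball, and then searching from every vertex it misses, is that of the radius algorithm in~\cite[Lemmas 1 and 2]{DuD19}, where it gives the diameter up to an additive error of one. Lemma~\ref{lem:criterion} is what removes this error.

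The simpler proof also leads to a stronger result: a diametral pair can be computed in ${\cal O}(m\log^2 n)$ time (Theorem~\ref{thm:fast}). Here we use the iterative reweighting of Clarkson~\cite{Cla95}, whose method was adapted to the radius of graphs by Funke, Proissl and Storandt~\cite{FPS25}. The results of~\cite{DuD19} on $C_4$-free Helly graphs and on chordal graphs are not considered in this note.

\paragraph{Notations.}
Graphs $G=(V,E)$ are finite, undirected and connected, with $n \geq 2$ vertices and $m$ edges, so that a BFS takes ${\cal O}(m)$ time. For an integer $r \geq 0$, we write $N^r[v] := \{u \in V \mid dist(u,v) \leq r\}$ for the ball of center $v$ and radius $r$, and we set $N[v] := N^1[v]$. Two balls $N^r[u]$ and $N^{r'}[v]$ intersect if and only if $dist(u,v) \leq r+r'$. For a nonempty $U \subseteq V$, let
$$diam(U) := \max_{x,y \in U} dist(x,y) \qquad \text{and} \qquad rad(U) := \min_{c \in V}\, \max_{u \in U} dist(c,u),$$
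all distances being measured in $G$. A {\em diametral pair} of $U$ is a pair of its vertices at distance $diam(U)$. The case $U=V$ gives $diam(G)$, $rad(G)$ and the diametral pairs of $G$. A time bound holds w.h.p.\ if, for every fixed $\gamma > 0$, it holds with probability $1-{\cal O}(n^{-\gamma})$, where the hidden constants may depend on $\gamma$. As usual, arithmetic operations and uniform random choices on integers of ${\cal O}(\log n)$ bits have unit cost.

\section{Simple Computations within Helly graphs}\label{sec:main}

In Section~\ref{sec:test} we decide whether a ball of radius $r$ has diameter $2r$. We deduce the theorem of Ducoffe and Dragan from this test in Section~\ref{sec:diam}.

\subsection{Shortest paths through a vertex}\label{sec:test}

Fix a vertex $c$. For every $v \neq c$, the possible first steps from $c$ toward $v$ form the nonempty set
$$L(v) := \{ a \in N[c] \mid dist(a,v) < dist(c,v) \}.$$
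Let $g(v)$ be any vertex $a \in L(v)$ that maximizes $p(a) := |N[a] \cap N[c]|$.

\begin{lemma}\label{lem:criterion}
Let $G$ be a Helly graph and let $x,y \neq c$. Then $dist(x,y) = dist(x,c) + dist(c,y)$ if and only if $g(x)$ and $g(y)$ are distinct and non-adjacent.
\end{lemma}

\begin{proof}
For $v \neq c$, let $T(v) := \{ t \in N[c] \mid dist(t,v) \leq dist(c,v) \}$. We first check the pseudo-gate property.

\begin{myclaim}\label{claim:gate}
$N[g(v)] \cap N[c] = T(v)$.
\end{myclaim}
\begin{proofclaim}
By the triangle inequality, $N[a] \cap N[c] \subseteq T(v)$ for all $a \in L(v)$. As $g(v)$ maximizes the size of the left-hand side, it suffices to find one $a \in L(v)$ for which equality holds. The balls $N[t]$, $t \in T(v)$, all contain $c$, and each of them meets $N^{dist(c,v)-1}[v]$. By the Helly property, some vertex $a \in N^{dist(c,v)-1}[v]$ satisfies $T(v) \subseteq N[a]$. Since $c \in T(v)$, we have $a \in L(v)$, as required.
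\end{proofclaim}

Let $k = dist(x,c)$ and $\ell = dist(c,y)$. If $g(x)$ and $g(y)$ are equal or adjacent, then $dist(x,y) \leq (k-1)+1+(\ell-1) < k+\ell$.

Conversely, assume $dist(x,y) < k+\ell$. Then the balls $N^{k-1}[x]$, $N^{\ell}[y]$ and $N[c]$ pairwise intersect, so they share a vertex $t$. We have $t \in T(y)$, hence $t \in N[g(y)]$ by Claim~\ref{claim:gate}. It follows that $dist(g(y),x) \leq 1 + dist(t,x) \leq k$, that is, $g(y) \in T(x)$. By Claim~\ref{claim:gate} again, $g(y) \in N[g(x)]$.
\end{proof}

\begin{lemma}\label{lem:test}
Given a vertex $c$ of a Helly graph and an integer $r \geq 1$, in ${\cal O}(m)$ time we can either find two vertices of $N^r[c]$ at distance $2r$, or conclude that there are none.
\end{lemma}

\begin{proof}
We mark $N[c]$ and scan the adjacency lists to get $p(a)$ for every neighbour $a$ of $c$. Then we compute $g$ during a BFS from $c$. If $v$ is adjacent to $c$, then $g(v)=v$. If $v$ is farther away, then $L(v)$ is the union of the sets $L(u)$ over the neighbours $u$ of $v$ that are closer to $c$. So, among the corresponding vertices $g(u)$, we take for $g(v)$ one that maximizes $p$.

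Two vertices of $N^r[c]$ at distance $2r$ must both be at distance exactly $r$ from $c$. Thus, by Lemma~\ref{lem:criterion}, such a pair exists if and only if
$$A := \{ g(v) \mid dist(c,v) = r \}$$
is not a clique. We test this by counting, for each $a \in A$, its neighbours in $A$. If some $a$ has fewer than $|A|-1$, we pick $b \in A \setminus N[a]$, and we return any $x,y$ at distance $r$ from $c$ such that $g(x)=a$ and $g(y)=b$. Each of these steps takes ${\cal O}(m)$ time in total.
\end{proof}

\subsection{Diameter and radius computation}\label{sec:diam}

We recall a classical relation (see~\cite{Dra89} and~\cite[Theorem 1]{DDG21}).

\begin{lemma}\label{lem:rad}
In a Helly graph, $rad(U) = \lceil diam(U)/2 \rceil$ for every nonempty $U \subseteq V$.
\end{lemma}

\begin{proof}
The balls of radius $\lceil diam(U)/2 \rceil$ centered in $U$ pairwise intersect, and a common vertex witnesses $rad(U) \leq \lceil diam(U)/2 \rceil$. The triangle inequality gives $diam(U) \leq 2\,rad(U)$.
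\end{proof}

Hence, for a {\em smallest} ball containing $U$, the test of Lemma~\ref{lem:test} determines the diameter whatever its outcome.

\begin{lemma}\label{lem:enclose}
Given a nonempty set $U$ of vertices of a Helly graph, in ${\cal O}(|U|m)$ time we can compute a ball $B \supseteq U$, the value $diam(B)$ and a diametral pair of $B$.
\end{lemma}

\begin{proof}
A BFS from each vertex of $U$ gives a diametral pair of $U$, the value $r = rad(U)$, and a vertex $c$ such that $B := N^r[c]$ contains $U$. If $r=0$, we return the pair $(c,c)$. Otherwise we apply Lemma~\ref{lem:test}. If it finds a pair at distance $2r$, then this pair is diametral in $B$. If not, then $diam(B) \leq 2r-1 \leq diam(U)$ by Lemma~\ref{lem:rad}, and so the diametral pair of $U$ is also one of $B$.
\end{proof}

It remains to choose $U$ so that $B$ is almost the whole graph. The next estimate is a variant of~\cite[Lemma 1]{DuD19}, and it holds in any graph.

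\begin{lemma}\label{lem:sample}
Let $\varepsilon > 0$, and let $U$ consist of $s$ independent draws from a probability distribution $\mu$ on $V$. With probability at least $1-n^2e^{-\varepsilon s}$, every ball $B \supseteq U$ satisfies $\mu(V \setminus B) \leq \varepsilon$.
\end{lemma}

\begin{proof}
There are at most $n^2$ balls. A fixed ball $B$ such that $\mu(V \setminus B) > \varepsilon$ contains $U$ with probability $(1-\mu(V \setminus B))^s \leq e^{-\varepsilon s}$.
\end{proof}

We can now prove the theorem of Ducoffe and Dragan.

\begin{theorem}\label{thm:main}
The radius, the diameter and a diametral pair of a Helly graph can be computed by an algorithm that is always correct and runs w.h.p.\ in ${\cal O}(m\sqrt{n\log n})$ time.
\end{theorem}

\begin{proof}
Let $s = \lceil \sqrt{n \ln n}\, \rceil$. The algorithm is as follows.
\begin{enumerate}
\item Form $U$ by $s$ independent uniform draws from $V$.
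\item Compute a ball $B \supseteq U$ and record a diametral pair of $B$ (Lemma~\ref{lem:enclose}).
\item For each $v \notin B$, run a BFS and record the pair formed by $v$ and a vertex farthest from $v$.
\item Output a recorded pair of largest distance $d$, the diameter $d$ and the radius $\lceil d/2 \rceil$.
\end{enumerate}
A diametral pair of $G$ either lies in $B$ or has an end outside $B$. Accordingly, Step 2 or Step 3 records a pair at distance $diam(G)$. The radius is then correct by Lemma~\ref{lem:rad}.

The running time is ${\cal O}((s+|V \setminus B|)\,m)$. By Lemma~\ref{lem:sample} with $\varepsilon = (\gamma+2)(\ln n)/s$, we have $|V \setminus B| \leq \varepsilon n \leq (\gamma+2)s$ with probability at least $1-n^{-\gamma}$.
\end{proof}

\section{Application: quasi linear time}\label{sec:fast}

The proof of the original theorem is complete. To go faster, observe that Step 3 is unnecessary as soon as $B$ contains both ends of some diametral pair. Clarkson's rule~\cite{Cla95}, which doubles the weight of whatever was missed, produces such a ball from a few small samples.

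\begin{theorem}\label{thm:fast}
The radius, the diameter and a diametral pair of a Helly graph can be computed by an algorithm that is always correct and runs in ${\cal O}(m\log^2 n)$ time, both in expectation and w.h.p.
\end{theorem}

\begin{proof}
Let $s = \lceil 12 \ln n \rceil$ and $q = 6\lceil \log_2 n \rceil$. Every vertex $v$ starts with weight $w(v)=1$, and $w(X)$ denotes the total weight of a set $X$. One {\em round} consists of the following steps.
\begin{enumerate}
\item Form $U$ by $s$ independent draws from the distribution $\mu(v) = w(v)/w(V)$.
\item Compute a ball $B \supseteq U$ and record a diametral pair of $B$ (Lemma~\ref{lem:enclose}).
\item If $w(V \setminus B) \leq w(V)/4$, call the round {\em successful} and double the weight of each $v \notin B$.
\end{enumerate}
We stop after $q$ successful rounds and output a recorded pair of largest distance. As before, the radius follows from Lemma~\ref{lem:rad}.

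For correctness, fix a diametral pair $(x,y)$ of $G$. It is enough to show that the ball of some round contains both $x$ and $y$. Suppose not. Then each successful round multiplies $w(x)w(y)$ by at least $2$, and $w(V)$ by at most $5/4$. So, at the end,
$$2^q \leq w(x)w(y) \leq w(V)^2 \leq n^2 (25/16)^q,$$
that is, $(32/25)^q \leq n^2$. But $(32/25)^3 > 2$ gives $(32/25)^q > 2^{q/3} \geq n^2$, a contradiction.

The weights are integers at most $2^q \leq (2n)^6$. Hence a draw takes ${\cal O}(n)$ time by scanning them, and a round takes ${\cal O}(sm) = {\cal O}(m \log n)$ time. By Lemma~\ref{lem:sample} with $\varepsilon = 1/4$, whatever happened earlier, a round is unsuccessful with probability at most $1/n \leq 1/2$. The expected number of rounds is therefore at most $2q$. Moreover, if more than $2q$ rounds are needed, then at least $q$ of the first $2q$ are unsuccessful. This has probability at most $\binom{2q}{q} n^{-q} \leq (4/n)^q$, which is ${\cal O}(n^{-\gamma})$ for every fixed $\gamma$.
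\end{proof}

We do not know whether quasi linear time can be achieved deterministically, or for all the eccentricities of a Helly graph. In both cases, the best bound we are aware of is the ${\cal O}(m\sqrt{n})$ of~\cite{DDG21}.

\end{document}
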